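\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ZZ}{\operatorname{ZZ}}
\newcommand{\ii}{\mathrm{i}}

\title{The enumeration of Clar covers of hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Zhang--Zhang polynomial of the hexagonal benzenoid $O(k,m,n)$ enumerates its Clar covers or, equivalently, the plane partitions in a $k\times m\times n$ box by their number of corners. Finding a formula for it is a central open problem on these polynomials. We determine the generating function for $k=3$ and all $m,n$, and deduce that the number of Clar covers of $O(3,n,n)$ is not P-recursive. Consequently the general problem has no solution by binomial sums, or by $k\times k$ determinants of such sums. We also show that the leading coefficients in the case $k=3$ count indecomposable $4321$-avoiding permutations.
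\end{abstract}

\maketitle

\section{Introduction}

In 1996 H.~Zhang and F.~Zhang \cite{ZZ} attached to every benzenoid a polynomial which enumerates its \emph{Clar covers}, that is, the spanning subgraphs made of disjoint edges and hexagons. Its constant term counts perfect matchings and is, by the John--Sachs theorem, a determinant of numbers of lattice paths. For the hexagon-shaped benzenoid $O(k,m,n)$ this determinant has size $k$ and evaluates to MacMahon's product for boxed plane partitions. The whole polynomial is $N_{k,m,n}(1+X)$, where
\[
N_{k,m,n}(z):=\sum_{A}z^{|A|}
\]
and $A$ runs through the antichains of the poset $[k]\times[m]\times[n]$. In particular, $O(k,m,n)$ has $N_{k,m,n}(2)$ Clar covers.

Langner and Witek \cite{LW} name the determination of this polynomial as one of the two most important unsolved problems on Zhang--Zhang polynomials. One has $N_{1,m,n}(z)=\sum_r\binom mr\binom nr z^r$. For $k=2$ a $2\times2$ determinant of binomial sums was found by He, Langner and Witek \cite{HLW}; for recent work on this case see \cite{CDT,Jiang}. He, Langner, Podeszwa and Witek \cite{HLPW} asked whether the John--Sachs theorem extends to Clar covers in general. If \emph{two} of the parameters are fixed, the polynomials can be computed from a finite transfer matrix \cite{DD} or a finite sum over linear extensions \cite{LW}. He and Witek \cite{HW} obtained a system of recurrences, which lacks one equation. We know of no proved formula for any $k\ge3$ that is valid for all $m$ and $n$.\\

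Our first main result solves the case $k=3$. Throughout we write
\[
c:=1-z,\qquad Q=Q(x,y):=1-cx-cy+c^3xy,
\]
and we set
\begin{equation}\label{eq:U}
U_{m,n}:=\det_{1\le i,j\le3}\Biggl(\sum_{r\ge0}\binom{m}{r+i-j}\binom nr z^r\Biggr),
\qquad U:=\sum_{m,n\ge0}U_{m,n}x^my^n.
\end{equation}

\begin{thm}\label{thm:gf}
The generating function $G:=\sum_{m,n\ge0}N_{3,m,n}(z)x^my^n$ is
\[
G=\frac{QH}{1+cz^2xyH},\qquad\text{where}\quad
H:=\frac1{z^2}\left(QU-c^2-\frac{cz}{1-cx}-\frac{cz}{1-cy}\right).
\]
\end{thm}

The denominator disappears in MacMahon's case $z=1$. For all other positive $z$ it changes the nature of the problem. Recall that a sequence is \emph{P-recursive} if it satisfies a non-trivial linear recurrence with polynomial coefficients.

\begin{thm}\label{thm:asy}
Let $z>0$ and $z\ne1$. As $n\to\infty$, there is an asymptotic expansion
\[
N_{3,n,n}(z)\sim\frac{(1+\sqrt z)^{6n}}{n^{9/2}}\sum_{i\ge0}\frac{A_i(\log n)}{n^i},
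\]
where $A_i$ is a polynomial of degree at most $i/3$, and of degree exactly $i/3$ if $3$ divides $i$. The sequence $N_{3,n,n}(z)$ is not P-recursive.
\end{thm}

This rules out a general formula of the kind known for $k\le2$. Following \cite{BLS}, a \emph{binomial sum} is an expression built from binomial coefficients, geometric sequences and Kronecker deltas by linear combinations, products, affine substitutions and nested finite summations.

\begin{cor}\label{cor:noformula}
The number of Clar covers of $O(3,m,n)$ is not a polynomial in finitely many arrays $f_{m,n}$ whose diagonals $f_{n,n}$ are P-recursive. In particular, the number of Clar covers of $O(k,m,n)$ is neither a binomial sum, nor a determinant whose size depends only on $k$ and whose entries are binomial sums.
\end{cor}

Thus the question of \cite{HLPW} has a negative answer, already for hexagons, as long as the entries of the path matrix are required to be binomial sums. Our last result concerns antichains of a fixed size. A permutation is \emph{indecomposable} if it is not a direct sum of two non-empty permutations.

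\begin{thm}\label{thm:lead}
The coefficient of $z^r$ in $N_{3,m,n}(z)$ is a polynomial of degree $r$ in each of $m$ and $n$. Its coefficient of $m^rn^r$ is $I_{r+2}/r!^2$, where $I_r$ is the number of indecomposable $4321$-avoiding permutations of length $r$.
\end{thm}

We prove Theorem \ref{thm:gf} with the coordinate Bethe ansatz, in the determinantal form used by Sch\"utz \cite{Schuetz} for the exclusion process. The ansatz is not exact here. Its error, however, occurs only where all three layers of the plane partition meet. There the configuration splits into independent parts, so the errors can be summed. A similar quotient of series was found by Jensen \cite{Jensen} for a different model, that of three friendly walkers.\\

Section \ref{sec:prelim} contains the definitions and the facts on $U_{m,n}$ that we need. Theorem \ref{thm:gf} is proved in Section \ref{sec:gf}, and Theorem \ref{thm:asy} and its corollary in Section \ref{sec:asy}. Section \ref{sec:lead} treats the leading coefficients. Some values are listed in the appendix.

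\section{Preliminaries}\label{sec:prelim}

\subsection{Clar covers and antichains}

\begin{defi}
The graph $O(k,m,n)$ has as its vertices the unit triangles of the hexagon with sides $k,m,n,k,m,n$ in the triangular lattice. Two triangles are adjacent if they share a side. A \emph{Clar cover} is a spanning subgraph whose components are single edges or $6$-cycles. The \emph{Zhang--Zhang polynomial} $\ZZ(O(k,m,n),X)$ counts Clar covers with weight $X$ for each $6$-cycle.
\end{defi}

The following is known, see \cite{LW} and \cite[Section 3.3]{CDT}.

\begin{prop}\label{prop:ZZ}
We have $\ZZ(O(k,m,n),X)=N_{k,m,n}(1+X)$.
\end{prop}

\begin{proof}
A Clar cover is a tiling by lozenges and unit hexagons. Cut each unit hexagon into the three visible faces of a cube. This gives a lozenge tiling, i.e.\ an order ideal of $[k]\times[m]\times[n]$, together with an arbitrary subset of its maximal elements. Finally, taking maximal elements is a bijection from ideals to antichains.
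\end{proof}

Let $\mathcal P:=\{\lambda\in\Z^3:\lambda_1\ge\lambda_2\ge\lambda_3\}$, ordered componentwise. For $\mu\le\lambda$ in $\mathcal P$, let $\nu(\lambda,\mu)$ be the number of $j$ such that $\mu_j<\lambda_j$ and $\mu_j<\mu_{j-1}$, where $\mu_0:=\infty$. For a function $f$ on $\mathcal P$ put
\[
(Tf)(\lambda):=\sum_{\mu\in\mathcal P,\ \mu\le\lambda}z^{\nu(\lambda,\mu)}f(\mu).
\]
This is a translation invariant version of the transfer matrix of \cite{DD}. Let $\chi_p$ be the indicator function of $\{\lambda:\lambda_3\ge p\}$.

\begin{lem}\label{lem:transfer}
For $m,n\ge0$ we have $N_{3,m,n}(z)=(T^n\chi_0)(m,m,m)$.
\end{lem}

\begin{proof}
An ideal of $[3]\times[m]\times[n]$ is a chain $\lambda^1\ge\dots\ge\lambda^n\ge(0,0,0)$ below $\lambda^0:=(m,m,m)$. Antichains correspond bijectively to ideals, this time as the sets of minimal elements of their complements. The element $(j,p,i)$ is minimal in the complement iff $p=\lambda^i_j+1$, $p\le\lambda^{i-1}_j$ and $p\le\lambda^i_{j-1}$. Hence there are $\sum_i\nu(\lambda^{i-1},\lambda^i)$ minimal elements.
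\end{proof}

\subsection{The polynomials $U_{m,n}$}

Gessel's identity \cite{Gessel}, in its dual form, expresses the sum of $s_\lambda(\mathbf x)s_\lambda(\mathbf y)$ over the partitions with $\lambda_1\le 3$ as the $3\times3$ determinant with entries $\sum_r e_{r+i-j}(\mathbf x)e_r(\mathbf y)$. Therefore
\begin{equation}\label{eq:schur}
U_{m,n}=\sum_{\lambda_1\le3}z^{|\lambda|}s_\lambda(1^m)s_\lambda(1^n).
\end{equation}
For fixed $m\ge0$, both \eqref{eq:U} and \eqref{eq:schur} are polynomials in $n$, and we use them for all $n\in\Z$. The value of $s_\lambda(1^n)$ at $n=-j$ is $(-1)^{|\lambda|}s_{\lambda'}(1^j)$, which vanishes if $\lambda_1>j$. So the dual Cauchy identity gives
\begin{equation}\label{eq:neg}
U_{m,-1}=c^m,\qquad U_{m,-2}=c^{2m}\qquad(m\ge0).
\end{equation}
For $m<0$ we set $U_{m,n}:=0$.

Until the end of Section \ref{sec:gf}, $z$ is a non-zero complex number. We use variables $b_1,b_2,b_3$ of modulus greater than $\max(1,|c|)$, and $u_j:=1/b_j$. The constant term $\CT$ refers to expansions in the $u_j$; equivalently, it is the mean over a large torus in the $b_j$. Put
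\[
e(u):=\frac{1-cu}{1-u}=1+\frac{zu}{1-u},\qquad s(u):=\frac{zu}{(1-u)(1-cu)}.
\]
From now on $e_j:=e(u_j)$ and $s_j:=s(u_j)$. Further, let
\[
B:=b_1b_2b_3,\quad V:=\prod_{i<j}(b_j-b_i),\quad P_t:=\prod_{j}(b_j-t),\quad E:=e_1e_2e_3=\frac{P_c}{P_1},
\]
and define
\[
\langle f\rangle:=-\frac16\CT\frac{fV^2B}{P_1^3}.
\]

\begin{lem}\label{lem:ct}
For all $m,n\in\Z$ we have $U_{m,n}=\langle B^mE^n\rangle$.
\end{lem}

\begin{proof}
Let $w=u/(1-u)=1/(b-1)$, so that $e=1+zw$. Since $\det(w_j^{i-1})\det(w_j^{1-i})=-V^2/P_1^2$, we have
\[
\langle B^mE^n\rangle=\det_{1\le i,j\le 3}\left([u^m]\frac{w^{i-j}(1+zw)^n}{1-u}\right).
\]
For $m<0$ the last row is zero. For $m\ge0$ use $[u^m]\,w^r/(1-u)=\binom mr$, which holds for all $r\in\Z$.
\end{proof}

\section{The generating function for three layers}\label{sec:gf}

\subsection{Approximate eigenfunctions}
For $\lambda\in\mathcal P$ let
\[
\Psi(\lambda):=\det_{1\le i,j\le3}\bigl(b_j^{\lambda_i}s_j^{i-1}\bigr).
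\]

\begin{lem}\label{lem:bethe}
We have
\[
(T\Psi)(\lambda)=E\,\Psi(\lambda)+\kappa B^{\lambda_3},\qquad\text{where}\quad
\kappa:=\frac{cz^4BV}{(B-1)P_1^2P_c}.
\]
\end{lem}

\begin{proof}
We first apply $T$ to $b^\lambda=b_1^{\lambda_1}b_2^{\lambda_2}b_3^{\lambda_3}$. The sum converges absolutely because $|b_j|>1$. For $p\le\lambda_j$, let $S_j(p)$ be the sum of $b_1^{\mu_1}\cdots b_j^{\mu_j}$ over $\mu_1\ge\dots\ge\mu_j\ge p$ with $\mu_i\le\lambda_i$, with a factor $z$ for each index $i\le j$ counted by $\nu$. Put $S_0:=1$. Distinguishing the values $l$ of $\mu_j$, we find
\[
S_j(p)=b_j^{\lambda_j}S_{j-1}(\lambda_j)+\sum_{l=p}^{\lambda_j-1}b_j^l\bigl(S_{j-1}(l)-cS_{j-1}(l+1)\bigr).
\]
A term $C^p$ of $S_{j-1}(p)$ therefore contributes to $S_j(p)$ the amount
\[
\frac{C(b_j-c)}{Cb_j-1}(Cb_j)^{\lambda_j}+\frac{cC-1}{Cb_j-1}(Cb_j)^p.
\]
We use this three times and let $p\to-\infty$. The result is
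\begin{multline}\label{eq:wave}
Tb^\lambda=Eb^\lambda+J(b_1,b_2)\,e_3\,(b_1b_2)^{\lambda_2}b_3^{\lambda_3}\\
+e_1J(b_2,b_3)\,b_1^{\lambda_1}(b_2b_3)^{\lambda_3}+J'B^{\lambda_3},
\end{multline}
with
\[
J(b_1,b_2)=-\frac{zb_1(b_2-c)}{(b_1-1)(b_1b_2-1)},\qquad
J'=\frac{z(1-cb_1)b_1b_2(b_3-c)}{(b_1-1)(b_1b_2-1)(B-1)}.
\]

Now multiply \eqref{eq:wave} by $s_2s_3^2$ and antisymmetrise in $b_1,b_2,b_3$. The function
\[
J(b_1,b_2)s_2=-\frac{z^2b_1b_2}{(b_1-1)(b_2-1)(b_1b_2-1)}
\]
is symmetric. Hence the second term becomes symmetric in $b_1,b_2$ and the third in $b_2,b_3$, and both drop out. For the last term we have
\[
J's_2s_3^2=\frac{z^4B}{(B-1)P_1P_c}\cdot\frac{(1-cb_1)(b_1-c)b_2}{b_1b_2-1}\cdot\frac{b_3}{b_3-1}.
\]
Antisymmetrising the middle factor in $b_1,b_2$ gives $c(b_2-b_1)$. The sum of $(b_2-b_1)b_3/(b_3-1)$ over the three cyclic shifts is $V/P_1$. This yields $\kappa$.
\end{proof}

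The next lemma allows us to express everything through $B$ and $E$, and hence through $U_{m,n}$.

\begin{lem}\label{lem:vand}
Let $q:=Q(B^{-1},E^{-1})/z$. Then
\[
\prod_{i<j}(s_j-s_i)=-\frac{z^3VBq}{P_1^2P_c},\qquad
\prod_{i<j}(s_j^{-1}-s_i^{-1})=\frac{VP_c\,q}{z^3B}.
\]
\end{lem}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $b_1,b_2,b_3$. Then $P_t=B-t\sigma_2+t^2\sigma_1-t^3$, and so
\begin{align*}
z\prod_{i<j}(b_ib_j-c)&=(1-c)(B^2-c\sigma_1B+c^2\sigma_2-c^3)\\
&=(B-c)P_c-c(B-c^2)P_1=zBP_c\,q.
\end{align*}
As $s_j^{-1}-s_i^{-1}=(b_j-b_i)(b_ib_j-c)/(zb_ib_j)$, the second formula follows. Multiplying it by $-(s_1s_2s_3)^2=-z^6B^2/(P_1P_c)^2$ gives the first.
\end{proof}

\subsection{Summing the errors}
For an antisymmetric function $f$ of $b_1,b_2,b_3$ put
\begin{equation}\label{eq:Lambda}
\Lambda_n(f):=\CT\frac{fBE^n}{P_1s_2s_3^2}=\frac1{6z^3}\CT\bigl(fVqE^{n+1}\bigr).
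\end{equation}
The second expression arises by averaging over permutations of the variables and applying Lemma \ref{lem:vand}. Define
\begin{equation}\label{eq:d}
d_n(\lambda):=\Lambda_n(\Psi(\lambda))=\det_{1\le i,j\le3}\left([u^{\lambda_i}]\frac{s(u)^{i-j}e(u)^n}{1-u}\right).
\end{equation}
The last row shows that $d_n(\lambda)=0$ if $\lambda_3<0$. Let $\epsilon$ be the indicator function of the point $(1,1,1)$.

\begin{lem}\label{lem:init}
We have $d_0=\chi_0-c^2\epsilon$.
\end{lem}

\begin{proof}
Let $\lambda_3\ge0$ and $n=0$, and denote the entries in \eqref{eq:d} by $a_{ij}$. The diagonal entries are $1$. For $i>j$ we have $a_{ij}=0$ unless $\lambda_i\ge i-j$. For $l>0$ the function $s^{-l}/(1-u)=(1-u)^{l-1}(1-cu)^l/(zu)^l$ is a Laurent polynomial of degree at most $l-1$. So for $i<j$ we have $a_{ij}=0$ unless $\lambda_i<j-i$. As $\lambda$ is weakly decreasing, the only further term of the determinant that can be non-zero is $a_{13}a_{21}a_{32}$. It requires $\lambda=(1,1,1)$ and then equals $(-c^2/z^2)\cdot z\cdot z$.
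\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gf}]
Put $W_{m,n}:=\langle qB^mE^n\rangle$ and $D_{m,n}:=\langle q^2B^mE^n\rangle$, and let $W$ and $D$ be their generating functions over $m,n\ge0$. By Lemma \ref{lem:ct},
\[
zW_{m,n}=U_{m,n}-cU_{m-1,n}-cU_{m,n-1}+c^3U_{m-1,n-1}\qquad(m,n\in\Z),
\]
and $D_{m,n}$ arises from $W_{m,n}$ in the same way. Both vanish for $m<0$. By \eqref{eq:neg} we have $W_{0,-1}=1$ and $W_{m,-1}=0$ for $m\ne0$. Hence
\[
zW=QU-\frac{c(1-c^2x)}{1-cx},\qquad zD=QW-c(1-c^2x).
\]
Using $1-c^2x=c(1-cx)+z$ and $Q=(1-c^2x)(1-cy)-czx$, we obtain
\begin{equation}\label{eq:WD}
W=zH+\frac c{1-cy},\qquad D=QH-\frac{c^2x}{1-cy}.
\end{equation}

We now compute $D$ in a second way. Lemma \ref{lem:vand} and \eqref{eq:Lambda} give
\[
d_n(m,m,m)=D_{m,n},\qquad
\Lambda_n(\kappa B^m)=-cz\Bigl\langle\frac{qB^mE^n}{B-1}\Bigr\rangle=-cz\sum_{0\le l<m}W_{l,n}.
\]
By absolute convergence, $\Lambda_n$ commutes with $T$. Applying it to Lemma \ref{lem:bethe} yields $d_{n+1}=Td_n+cz\sum_{l\ge0}W_{l,n}\chi_{l+1}$, and therefore
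\begin{equation}\label{eq:duhamel}
d_n=T^nd_0+cz\sum_{j=0}^{n-1}\sum_{l\ge0}W_{l,j}\,T^{n-1-j}\chi_{l+1}.
\end{equation}
At each point of $\mathcal P$ these sums are finite.

Write $\Phi(f):=\sum_{m,n\ge0}(T^nf)(m,m,m)x^my^n$. Lemma \ref{lem:transfer} and translation invariance give $\Phi(\chi_p)=x^pG$ for $p\ge0$. The definition of $T$ gives $T\epsilon=z\chi_1+c\epsilon$. Together with $\Phi(\epsilon)=x+y\Phi(T\epsilon)$, this shows that $\Phi(\epsilon)=x(1+zyG)/(1-cy)$. Hence \eqref{eq:duhamel} and Lemma \ref{lem:init} imply
\[
D=G-\frac{c^2x(1+zyG)}{1-cy}+czxyWG.
\]
After inserting \eqref{eq:WD}, all fractions cancel and $QH=G+cz^2xyHG$ remains.
\end{proof}

\section{The asymptotics of $N_{3,n,n}(z)$}\label{sec:asy}

In this section $z=a^2$ with $a>0$ and $a\ne1$. We set $\xi_0:=1/(1+a)$ and $\rho:=\xi_0^3$, so that
\begin{equation}\label{eq:saddle}
e(\xi_0)^3=\frac1\rho,\qquad \frac{\xi_0e'(\xi_0)}{e(\xi_0)}=1.
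\end{equation}
With $F:=1+cz^2xyH$, Theorem \ref{thm:gf} can be written as
\begin{equation}\label{eq:FG}
F\cdot(Q-cz^2xyG)=Q.
\end{equation}
We will see that $F$ has a logarithmic singularity at $(\rho,\rho)$. Then $1/F$ contains all powers of the logarithm, and we show that they survive on the diagonal.

\subsection{The dominant singularity}
For $x$ near $\rho$ let $\tau(x):=\rho\,e(x^{1/3})^3$, with the principal cube root.

\begin{lem}\label{lem:laplace}
\begin{enumerate}
\item There are holomorphic functions $\alpha_i$ with $\alpha_0(\rho)>0$ such that
\[
\rho^n[y^n]U\sim\tau(x)^n\sum_{i\ge0}\alpha_i(x)n^{-4-i},
\]
uniformly for $x$ in a complex neighbourhood of $\rho$.
\item On each closed arc of the circle $|x|=\rho$ that avoids $\rho$, the sequence $\rho^n[y^n]U$ is uniformly exponentially small.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:ct}, $U_{m,n}$ is the coefficient of $(u_1u_2u_3)^m$ in $-V^2BE^n/(6P_1^3)$. Put $u_j=\xi \exp(\ii\varphi_j)$ with $\xi^3=x$ and $\varphi_1+\varphi_2+\varphi_3=0$. Averaging over $\varphi$ retains exactly the powers of $u_1u_2u_3$, so for $|x|<1$
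\begin{equation}\label{eq:int}
[y^n]U=\frac1{24\pi^2}\int_{[-\pi,\pi]^2}\prod_{i<j}4\sin^2\frac{\varphi_i-\varphi_j}2\,\prod_{j}\frac{e(u_j)^n}{(1-u_j)^3}\,d\varphi_1d\varphi_2.
\end{equation}
All coefficients of $e$ are positive. Hence $|e(u)|\le e(|u|)$, with equality only for $u\ge0$. If $x$ is not positive, then some $u_j$ is not positive, and (2) follows by compactness.

For $\xi$ near $\xi_0$ and small $\varphi$ we have
\[
\sum_j\log\frac{e(u_j)}{e(\xi)}=-\frac{v(\xi)}2\sum_j\varphi_j^2+O(|\varphi|^3),
\qquad v(\xi):=\Bigl(\xi\frac d{d\xi}\Bigr)^2\log e(\xi).
\]
Here $v(\xi_0)>0$, since it is the variance of a non-degenerate distribution. For $\xi=\xi_0$ the modulus of $\prod_je(u_j)$ is maximal only at $\varphi=0$. So there is $\gamma>0$ such that $|\prod_je(u_j)|\le|e(\xi)|^3\exp(-\gamma|\varphi|^2)$ on the whole square, for all complex $\xi$ close to $\xi_0$. Laplace's method therefore applies uniformly in $\xi$, with holomorphic coefficients. The product of sines starts with $\prod_{i<j}(\varphi_i-\varphi_j)^2$, which is non-negative and of degree $6$. This gives the order $n^{-4}$ and $\alpha_0(\rho)>0$. Half-integer powers of $n$ vanish by parity.
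\end{proof}

\begin{lem}\label{lem:nozero}
The series $F$ and $G$ converge absolutely on the closed bidisc $|x|,|y|\le\rho$. Neither $F$ nor $Q$ has a zero there.
\end{lem}

\begin{proof}
We have $|c|\rho(1+a)=|1-a|/(1+a)<1$ and $Q=(1-cx)(1-cy)-c^2a^2xy$. So $|Q|\ge(1-|c|\rho)^2-(|c|a\rho)^2>0$ on the bidisc.

By \eqref{eq:schur} the coefficients of $U$ are non-negative, and $\sum_mU_{m,n}\rho^{m+n}=O(n^{-4})$ by Lemma \ref{lem:laplace}. Hence $F$ converges absolutely on the bidisc, and $F(\rho,y)$ is Lipschitz for $y\in[0,\rho]$.

An antichain of $[3]\times[m]\times[n]$ consists of three antichains of $[m]\times[n]$, so $N_{3,m,n}\le N_{1,m,n}^3$. Since $N_{1,m,n}=[u^m]\,e(u)^n/(1-u)$, the averaging used for \eqref{eq:int}, with $\xi=\xi_0$, gives
\[
\sum_{m\ge0}N_{3,m,n}\rho^{m+n}\le\frac{\rho^n}{4\pi^2}\int_{[-\pi,\pi]^2}\prod_j\frac{e(u_j)^n}{1-u_j}\,d\varphi_1d\varphi_2.
\]
The right-hand side tends to $0$ by dominated convergence. Thus $G(\rho,y)$ converges for $0\le y<\rho$ and is $o(1/(\rho-y))$ as $y\to\rho$. If $F(\rho,\rho)$ were zero, the left-hand side of \eqref{eq:FG} would tend to $0$, whereas $Q(\rho,\rho)\ne0$. So $F(\rho,\rho)\ne0$, and \eqref{eq:FG} shows that $G(\rho,y)$ stays bounded. As $G$ has non-negative coefficients, it converges absolutely on the bidisc. Then \eqref{eq:FG} holds at every point of the bidisc, and $F$ cannot vanish there.
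\end{proof}

\subsection{Powers of the logarithm}
Asymptotic expansions are a standard means of excluding recurrences, see for example \cite{FGS}. We use the following criterion.

\begin{lem}\label{lem:crit}
Suppose that $f_n\sim\omega^nn^{\beta}\sum_{i\ge0}A_i(\log n)n^{-i}$, where $\omega>0$ and the $A_i$ are polynomials with $\deg A_i\le i/3$ and $\deg A_{3j}=j$. Then $f_n$ is not P-recursive.
\end{lem}

\begin{proof}
Otherwise $\omega^{-n}f_n$ is annihilated by a non-zero operator $\mathcal L=\sum_tp_t(n)S^t$, where $S$ is the shift and the $p_t$ are polynomials. Let $S$ act on formal expansions in $1/n$ and $L$ by $n\mapsto n+1$ and $L\mapsto L+\log(1+1/n)$. By uniqueness of asymptotic expansions, $\mathcal L$ annihilates $Y:=n^\beta\sum_iA_i(L)n^{-i}$. It commutes with $\partial_L$, so it also annihilates $\partial_L^jY$. The first term of this series is a non-zero constant times $n^{\beta-3j}$.

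Expand $n^{-t}\mathcal Ln^t$ in decreasing powers of $n$. The coefficients are polynomials in $t$. They are not all zero, since a non-zero recurrence operator cannot annihilate all polynomials. Let $I(t)n^d$ be the first non-zero term. Differentiating with respect to $t$ shows that $\mathcal L(n^tL^l)$ contains no power of $n$ above $n^{t+d}$. Hence the coefficient of $n^{\beta-3j+d}$ in $\mathcal L\partial_L^jY=0$ is a non-zero multiple of $I(\beta-3j)$. So $I$ has infinitely many roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Put $x=\rho\exp(\ii\theta)$ and $y=\rho\exp(\ii(\psi-\theta))$. By Lemma \ref{lem:nozero},
\begin{equation}\label{eq:fourier}
\rho^{2n}N_{3,n,n}=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}G\exp(-\ii n\psi)\,d\theta\,d\psi,
\qquad G=R-\frac RF,
\end{equation}
where $R:=Q/(cz^2xy)$ is smooth and has no zero. Fix an integer $K\ge2$ and a small $\theta_0>0$. A function that is periodic in $\psi$ and has bounded $\psi$-derivatives up to order $K$ contributes $O(n^{-K})$ to such an integral. By Lemmas \ref{lem:laplace}(2) and \ref{lem:nozero}, this disposes of the range $|\theta|\ge\theta_0$.

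For $|\theta|\le\theta_0$ define
\[
h(\theta):=\tau(x)\exp(-\ii\theta),\quad \eta:=h(\theta)\exp(\ii\psi),\quad
\delta:=1-\eta,\quad \ell:=\delta^3\log\delta.
\]
By \eqref{eq:saddle} we have $\log h(\theta)=-v(\xi_0)\theta^2/6+O(\theta^3)$. Hence $|\eta|\le1$, and $\delta$ vanishes only at the origin. With $r:=|\theta|+|\psi|$ we have, near the origin,
\begin{equation}\label{eq:delta}
\delta=-\ii\psi+O(r^2),\qquad r^2=O(|\delta|).
\end{equation}
The second estimate follows from the first and from $|\delta|\ge1-|h(\theta)|$.\\

We first isolate the singular part of $F$. For $n>p$,
\[
[\eta^n]\,\delta^p\log\delta=\frac{(-1)^{p+1}p!}{n(n-1)\cdots(n-p)}.
\]
Since $\eta=\tau(x)y/\rho$, Lemma \ref{lem:laplace}(1) provides holomorphic functions $\beta_p$, with $\beta_3=\alpha_0/6$, such that
\[
U=\sum_{p=3}^{2K}\beta_p(x)\delta^p\log\delta+\sum_{n\ge0}\varepsilon_n(x)\eta^n,
\]
where $\varepsilon_n(x)$ is holomorphic and uniformly $O(n^{-2K-2})$ in a complex neighbourhood of $\rho$. By Cauchy's estimates, the last sum is of class $C^{2K}$ in $(\theta,\psi)$. Thus $F=F_0+F_1\ell$ with $F_0,F_1$ of class $C^{2K}$. Their values at the origin are $F(\rho,\rho)$ and $c\rho^2Q(\rho,\rho)\beta_3(\rho)$, and both are non-zero. Near the origin we may therefore write
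\begin{equation}\label{eq:geom}
G=R+\sum_{j=0}^Kg_j\ell^j-\frac RF\Bigl(-\frac{F_1\ell}{F_0}\Bigr)^{K+1},
\qquad g_j:=-\frac{R(-F_1)^j}{F_0^{j+1}}.
\end{equation}
For $i\le K$ we have $\partial_\psi^i\ell^j=O(|\delta|^{2j-i})$ and $\partial_\psi^i(1/F)=O(|\delta|^{-i})$. So the last term of \eqref{eq:geom} has bounded $\psi$-derivatives up to order $K$, as has $R+g_0$.

By \eqref{eq:delta}, a Taylor expansion in $\theta,\psi$ can be rewritten as one in $\theta,\delta$. Choose polynomials $p_j(\theta,\delta)$ such that $\partial_\psi^i(g_j-p_j)=O(r^{2K-i})$ for $i\le K$. Note that $p_j(0,0)=g_j(0,0)\ne0$. As $\partial_\psi^i\ell^j=O(r^{-2i})$, the products $(g_j-p_j)\ell^j$ also have bounded $\psi$-derivatives up to order $K$. Away from the origin, $G$ and $p_j\ell^j$ are of class $C^{2K}$. Hence, at the cost of $O(n^{-K})$, we may replace $G$ by $\sum_{j=1}^Kp_j\ell^j$ on the whole strip $|\theta|\le\theta_0$.\\

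It remains to integrate. A monomial $\theta^i\delta^l$ of $p_j$ contributes to \eqref{eq:fourier} its coefficient times
\begin{equation}\label{eq:term}
\Bigl([\eta^n]\,\delta^{3j+l}\log^j\delta\Bigr)\cdot\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\theta^ih(\theta)^n\,d\theta.
\end{equation}
By Laplace's method, the integral has an expansion in $n^{-1/2},n^{-3/2},\dots$, and the coefficient of $n^{-1/2}$ is non-zero iff $i=0$. The first factor is the $j$-th derivative at $t=3j+l$ of
\[
[\eta^n](1-\eta)^t=\frac1{\Gamma(-t)}\cdot\frac{\Gamma(n-t)}{n!}.
\]
The quotient $\Gamma(n-t)/n!$ is $n^{-t-1}$ times an asymptotic series in $1/n$ with first term $1$. This holds locally uniformly in complex $t$, so it may be differentiated. The function $1/\Gamma(-t)$ has a simple zero at $t=3j+l$. So the first factor of \eqref{eq:term} is $n^{-3j-l-1}$ times a series in $1/n$ whose coefficients are polynomials in $\log n$ of degree at most $j-1$, the first being of degree exactly $j-1$.

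Consequently $p_j\ell^j$ contributes a series of the same kind multiplied by $n^{-9/2-3(j-1)}$. Its first coefficient comes from $p_j(0,0)$ alone and has degree exactly $j-1$. Smaller values of $j$ give smaller powers of $\log n$, and larger values give smaller powers of $n$, so this term cannot cancel. As $K$ was arbitrary and $\rho^{-2}=(1+\sqrt z)^6$, we obtain the stated expansion. The last assertion follows from Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noformula}]
Set $k=3$ and $m=n$. Sums and products of P-recursive sequences are P-recursive \cite[Section 6.4]{Stanley}, and so is every binomial sum in one variable \cite{BLS}. By Proposition \ref{prop:ZZ}, each of the formulas in question would make $N_{3,n,n}(2)$ P-recursive, contrary to Theorem \ref{thm:asy}.
\end{proof}

\begin{rem}
The corollary excludes formulas that cover all $k$. We expect that $N_{k,n,n}(2)$ also fails to be P-recursive for each individual $k\ge4$, but we have not proved this.
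\end{rem}

\section{Antichains of fixed size}\label{sec:lead}

The polynomiality comes from a standard device, used for instance in \cite[Section 4.2]{Aigner}: one identifies configurations that differ only in the position of their empty columns.

\begin{proof}[Proof of Theorem \ref{thm:lead}]
Let $C_{r,f,g}$ be the number of $r$-element antichains of $[3]\times[f]\times[g]$ in which all values of the second and of the third coordinate occur. Deleting the unused values gives
\[
[z^r]N_{3,m,n}(z)=\sum_{f,g\le r}C_{r,f,g}\binom mf\binom ng.
\]
We have to show that $C_{r,r,r}=I_{r+2}$.

Recall that $\sum_m\binom mfx^m=x^f/(1-x)^{f+1}$. So $G$ and, by \eqref{eq:schur}, also $U$ are power series in $z$ whose coefficients are polynomials in $1/(1-x)$ and $1/(1-y)$. Substitute $x=y=1-\varepsilon$ and $z=t\varepsilon^2$, and let $\varepsilon\to0$ in each coefficient of $t$. The polynomial $s_\lambda(1^m)$ has leading term $f^\lambda m^{|\lambda|}/|\lambda|!$, where $f^\lambda$ counts standard Young tableaux. Hence
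\[
\varepsilon^2G\to\sum_{r\ge0}C_{r,r,r}t^r,\qquad
\varepsilon^2U\to\Omega(t):=\sum_{\lambda_1\le3}(f^\lambda)^2t^{|\lambda|}.
\]
Further, $Q/\varepsilon^2\to1-t$, and so $z^2H\to(1-t)\Omega-1$. Theorem \ref{thm:gf} becomes
\[
\sum_{r\ge0}C_{r,r,r}t^r=\frac1{t^2}\Bigl(1-t-\frac1{\Omega(t)}\Bigr).
\]
By the Robinson--Schensted correspondence, $\Omega$ enumerates the $4321$-avoiding permutations. These are exactly the direct sums of indecomposable $4321$-avoiding permutations. Thus $1-1/\Omega=\sum_{r\ge1}I_rt^r$, and $I_1=1$ finishes the proof.
\end{proof}

\appendix
\section{Values for small hexagons}

For $z=2$, Theorem \ref{thm:gf} reads $G=(1+x+y-xy)H/(1-4xyH)$, with $H(x,0)=1/(1-x^2)$. It gives the following numbers of Clar covers.
\[
\begin{array}{c|rrrrrr}
(m,n)&(1,1)&(2,1)&(3,1)&(2,2)&(3,2)&(3,3)\\\hline
U_{m,n}&15&49&111&561&2961&33615\\
{[x^my^n]H}&4&16&40&161&896&9744\\
N_{3,m,n}(2)&7&25&63&233&1265&13199
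\end{array}
\]
The last entry agrees with the polynomial
\[
N_{3,3,3}(z)=1+27z+162z^2+350z^3+310z^4+114z^5+15z^6+z^7
\]
computed in \cite{DD}.

\begin{thebibliography}{99}

\bibitem{Aigner} F.~Aigner, \emph{Refined enumerations of alternating sign triangles}, arXiv:1804.10370.

\bibitem{BLS} A.~Bostan, P.~Lairez and B.~Salvy, \emph{Multiple binomial sums}, J. Symbolic Comput. 80 (2017), 351--386.

\bibitem{CDT} X.~Chen, Y.~Dong and S.~Tang, \emph{Antichain polynomials of products of chains and minuscule posets}, arXiv:2609.28983.

\bibitem{DD} J.~Ding and C.-P.~Dong, \emph{Antichain generating polynomials of posets}, arXiv:1905.06692.

\bibitem{FGS} P.~Flajolet, S.~Gerhold and B.~Salvy, \emph{On the non-holonomic character of logarithms, powers, and the $n$th prime function}, Electron. J. Combin. 11(2) (2005), A2.

\bibitem{Gessel} I.~M.~Gessel, \emph{Symmetric functions and P-recursiveness}, J. Combin. Theory Ser. A 53 (1990), 257--285.

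\bibitem{HLPW} B.-H.~He, J.~Langner, R.~Podeszwa and H.~A.~Witek, \emph{Can the John--Sachs theorem be extended to Clar covers?}, MATCH Commun. Math. Comput. Chem. 86 (2021).

\bibitem{HLW} B.-H.~He, J.~Langner and H.~A.~Witek, \emph{Hexagonal flakes as fused parallelograms: a determinantal formula for Zhang--Zhang polynomials of the $O(2,m,n)$ benzenoids}, J. Chin. Chem. Soc. 68 (2021).

\bibitem{HW} B.-H.~He and H.~A.~Witek, \emph{Clar theory for hexagonal benzenoids with corner defects}, MATCH Commun. Math. Comput. Chem. 86 (2021), 121--140.

\bibitem{Jensen} I.~Jensen, \emph{Three friendly walkers}, arXiv:1608.01438.

\bibitem{Jiang} W.~Jiang, \emph{Real stability of layer-refined antichain polynomials for three-chain products with a two-element factor}, arXiv:2609.10609.

\bibitem{LW} J.~Langner and H.~A.~Witek, \emph{ZZ polynomials of regular $m$-tier benzenoid strips as extended strict order polynomials of associated posets. Part 1. Proof of equivalence}, MATCH Commun. Math. Comput. Chem. 87 (2022), 585--620.

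\bibitem{Schuetz} G.~M.~Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. 88 (1997), 427--445.

\bibitem{Stanley} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem{ZZ} H.~Zhang and F.~Zhang, \emph{The Clar covering polynomial of hexagonal systems I}, Discrete Appl. Math. 69 (1996), 147--167.

\end{thebibliography}

\end{document}
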